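\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\compl}{\mathrm{c}}
\newcommand{\ser}[1]{(\!(#1)\!)}
\newcommand{\ult}{\prod\nolimits_{\omega}}
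\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Sigma-invariants and polycyclic covers]
{Sigma-invariants and tropical varieties of polycyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Suciu, the Bieri--Neumann--Strebel--Renz invariant
$\Sigma^q(X,\Z)$ of a finite-type CW-complex avoids the tropicalized
characteristic varieties of $X$. We strengthen this bound, using rational
polyhedral fans read off from the homology of virtually polycyclic covers,
and we prove a converse. If $X$ is finite and $\pi_1(X)$ is virtually
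residually poly-$\Z$, then a single such cover determines
$\Sigma^{\dim X}(X,\Z)$ exactly. In lower degrees the converse holds after
a shift by the virtual cohomological dimension of the kernel of the
character, and this shift is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Tropical bounds for the Sigma-invariants}
Let $X$ be a connected CW-complex of finite type, let $G=\pi_1(X)$, and let
$S(X)$ be the sphere of rays in $H^1(X,\R)$. The open sets
$\Sigma^q(X,\Z)\subseteq S(X)$ govern the finiteness properties of the
abelian covers of $X$. They were defined for groups by Bieri, Neumann,
Strebel, and Renz \cite{BNS,BR}, and for spaces by Farber, Geoghegan, and
Sch\"utz \cite{FGS}. They are hard to determine, and they need not be
polyhedral.

Improving on his work with Papadima \cite{PS}, Suciu found a polyhedral
upper bound in terms of the jump loci $\VV^i(X)$ for homology in rank one
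complex local systems. He proved in \cite[Theorem 1.1]{Su} that
\begin{equation}
\label{eq:suciu}
\Sigma^q(X,\Z)\subseteq S\big(\Trop(\VV^{\le q}(X))\big)^{\compl}.
\end{equation}
Liu and Liu \cite{LL} sharpened this by working over $\Z$. Liu and Suciu
\cite{LS} sharpened it again by twisting with finite-dimensional
representations, and asked for which spaces and degrees the twisted bounds
are exact.

Exactness is known mostly in degree one. It holds for K\"ahler groups
\cite{De,Su} and quasi-projective groups \cite{Ro,Li}, for metabelian
groups if one works over $\Z$ \cite{BG,LL}, and for $3$-manifold groups if
one uses all twists with finite image \cite{LS}. Hughes and Kielak
\cite{HK} obtained related fibering criteria for LERF groups and for
products of limit groups. Our aim is to give a tropical bound which has a
converse for all complexes whose fundamental group lies in a large class.

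\subsection{Tropical varieties of polycyclic covers}
Let $H$ be the maximal torsion-free abelian quotient of $G$. A homomorphism
$\rho\colon G\to A^{\times}$ to the units of a Noetherian ring, commutative
or not, gives twisted Alexander modules over the Laurent polynomial ring
$A[H]$. Each of them has a tropical variety, defined by initial forms. We
write $\Trop^q(X,\rho)\subseteq H^1(X,\R)$ for the union of these varieties
in degrees up to $q$. It is a finite union of closed rational polyhedral
cones, and
\begin{equation}
\label{eq:bound}
\Sigma^q(X,\Z)\subseteq S\big(\Trop^q(X,\rho)\big)^{\compl}.
\end{equation}
The bounds of \cite{Su,LL,LS} all follow from \eqref{eq:bound}. The case
that matters here is $A=\Z\Gamma$, with $\Gamma$ a virtually polycyclic
quotient of $G$. We then write $\Trop^q(X,\Gamma)$.

A group is \emph{poly-$\Z$} if it has a finite subnormal series with
infinite cyclic factors. It is \emph{residually poly-$\Z$} if every
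nontrivial element survives in a poly-$\Z$ quotient. Among finitely
generated groups, the latter class contains the RFRS groups (see
\cite{OS}), the residually torsion-free nilpotent groups, and all
extensions with finitely generated, residually torsion-free nilpotent
kernel and poly-$\Z$ quotient. Thus the next theorem applies to virtually
special groups, braid groups, groups of fiber-type arrangements,
polycyclic groups, and all free-by-cyclic groups $F_n\rtimes\Z$. It is
proved in \S\ref{subsec:proof}.

\begin{theorem}
\label{thm:main}
Let $X$ be a connected CW-complex of finite type whose fundamental group
$G$ is virtually residually poly-$\Z$. For each $m\ge 1$ there is a
virtually polycyclic quotient $\Gamma$ of $G$ with the following
properties.
\begin{enumerate}
\item \label{m1} If $\dim X\le m$, then
\[
\Sigma^m(X,\Z)=S\big(\Trop^m(X,\Gamma)\big)^{\compl}.
\]
\item \label{m2} In general, if $\chi\in S(\Trop^m(X,\Gamma))^{\compl}$ and
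$q+\vcd(\ker\chi)\le m$, then $\chi\in\Sigma^q(X,\Z)$.
\end{enumerate}
\end{theorem}

Here $\vcd$ denotes virtual cohomological dimension. One quotient serves
for all characters, rational or not. In particular, when $X$ is finite,
the complement of $\Sigma^{\dim X}(X,\Z)$ is rational polyhedral. When
$d=\vcd G$ is finite, we obtain for each $q$ a two-sided estimate,
\begin{equation}
\label{eq:sandwich}
S\big(\Trop^{q+d}(X,\Gamma)\big)^{\compl}\subseteq \Sigma^q(X,\Z)
\subseteq S\big(\Trop^{q}(X,\Gamma)\big)^{\compl}.
\end{equation}
For complexes of Euler characteristic zero, equality also holds one degree
below the top. This gives the BNS invariant of every group $F_n\rtimes \Z$
(Corollary \ref{cor:euler}).

\subsection{Optimality}
One would like equality in every degree, for every group, and with local
systems of finite rank. Each of these wishes fails, as we show in
\S\ref{sect:examples}.

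\begin{theorem}
\label{thm:optimal}
There are finite, connected CW-complexes $X$ of each of the following kinds.
\begin{enumerate}
\item \label{o1} For any given $d\ge1$: the group $G$ is $F_2^d\times\Z$,
and there are $q$ and $\chi\notin\Sigma^q(X,\Z)$ with $\vcd(\ker\chi)=d$
such that $\chi$ lies in no $\Trop^{q+d-1}(X,\Gamma)$.
\item \label{o2} The group $G$ is virtually residually poly-$\Z$, and some
point outside $\Sigma^1(X,\Z)$ lies in no $\Trop^1(X,\rho)$, whatever the
Noetherian ring.
\item \label{o3} The group $G$ is nilpotent, so that \eqref{eq:bound} is an
equality for $A=\Z G$, yet an open hemisphere outside $\Sigma^2(X,\Z)$ is
missed in all degrees by all the tropical varieties of \cite{Su,LL,LS}.
\item \label{o4} The group $G$ is $\SL_3(\Z)\times \Z$, and some point
outside $\Sigma^2(X,\Z)$ lies in no $\Trop^q(X,\Gamma)$, for any $q$.
\end{enumerate}
\end{theorem}

So the shift in Theorem \ref{thm:main}\eqref{m2} cannot be lowered for any
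$d\ge 1$, and the hypothesis on $G$ cannot be relaxed to residual
finiteness or replaced by linearity.

\subsection{The method and related work}
Choose normal subgroups $N_0\ge N_1\ge\cdots$ of $G$ with trivial
intersection, with $G/N_0$ finite, and with each $N_0/N_l$ poly-$\Z$.
Suppose $\chi$ avoids the tropical varieties of the quotients $G/N_l$. For
$j$ much larger than $i$, we embed modules induced from $N_j$ in modules
with vanishing Novikov cohomology, in such a way that the cokernel is
induced from $N_i$. Each repetition gains one cohomological degree, so
finitely many repetitions suffice. The larger modules consist of series
with well-ordered support on $N_i/N_j$. The main work is to construct a
Noetherian ring of fractions of $\Z N_i$ whose elements act on such
series, for a whole compact family of left orders at once.

The closest precedent is due to Sikorav \cite{Sk}. With a view to
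$3$-manifolds, he used nilpotent quotients and Malcev--Neumann series to
test the invertibility of matrices over Novikov rings of virtually
residually torsion-free nilpotent groups. The principle that a
noncommutative fraction is controlled at a finite stage of a residual
chain appears, over fields, in work of Eizenbud and Lichtman \cite{EL},
Kielak \cite{Ki2}, Okun and Schreve \cite{OS}, and Fisher and Klinge
\cite{FK}. Fisher and S\'anchez-Peralta \cite{FSP} relate the top
$L^2$-Betti number of a residually poly-$\Z$ group to a drop in
cohomological dimension along such a chain. Kielak \cite{Ki1} proved by
means of Newton polytopes that $\Sigma^1$ is polyhedral for several classes
of groups, free-by-cyclic groups among them. Other sources are named where
we use them.

\subsection{Organization}
In \S\ref{sect:trop} we study tropical varieties of modules and their
behavior under change of rings. In \S\ref{sect:bound} we prove
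\eqref{eq:bound} and compare it with the earlier bounds. The ring of
fractions is built in \S\ref{sect:series} and applied in \S\ref{sect:main}.
The examples occupy \S\ref{sect:examples}.

\section{Tropical varieties over Noetherian rings}
\label{sect:trop}

Modules are left modules, Noetherian means left Noetherian, and chain
complexes live in nonnegative degrees. A complex is \emph{$q$-acyclic} if
its homology vanishes in degrees at most $q$. A $q$-acyclic complex of free
modules has a contracting homotopy in those degrees. Hence it remains
$q$-acyclic after any extension of scalars, and its cohomology with any
coefficients vanishes in degrees at most $q$. We also recall that a crossed
product of a Noetherian ring by a virtually polycyclic group is Noetherian
\cite{Pa}.

\subsection{Initial forms}
Let $H\cong\Z^n$, let $A$ be a ring, and let $A[H]$ be the Laurent
polynomial ring, with central monomials $x^h$. Given $\chi\in\Hom(H,\R)$,
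we call $\chi(h)$ the \emph{weight} of $x^h$. Let $A_\chi$ be the ring of
series $\sum a_hx^h$ having finitely many terms below any given weight.
For a vector $u$ over $A_\chi$, let $v(u)$ be the least weight occurring
in $u$, and let $\init_\chi u$ be the part of $u$ of that weight. A square
matrix $U$ over $A[H]$ is \emph{$\chi$-positive} if all its monomials have
positive weight. In that case $1+U$ is invertible over $A_\chi$.

\begin{definition}
The \emph{tropical variety} of a module $M=A[H]^r/L$ is the set $\Trop(M)$
of those $\chi$ for which the forms $\init_\chi f$, $f\in L$, do not
generate $A[H]^r$.
\end{definition}

For $A=\C$ and $r=1$ this is the usual notion, see \cite{MS}.

\begin{lemma}
\label{lem:equiv}
The following are equivalent: \textup{(a)} $\chi\notin\Trop(M)$;
\textup{(b)} $\im(1+U)\subseteq L$ for some $\chi$-positive $U$;
\textup{(c)} $A_\chi\otimes_{A[H]}M=0$. In particular, $\Trop(M)$ is closed
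and depends only on $M$.
\end{lemma}

\begin{proof}
If (a) holds, each basis vector has the form $\sum a_i\init_\chi f_i$ with
$f_i\in L$ and $a_i$ homogeneous of weight $-v(f_i)$. It is then the
initial form of $\sum a_if_i$, which gives (b). Clearly (b) implies (c).
If (c) holds, write a basis vector as $\sum a_if_i$ with $a_i\in A_\chi$
and $f_i\in L$. Truncating the $a_i$ at a large weight exhibits it as an
initial form of an element of $L$.
\end{proof}

\subsection{Standard complexes}
Let $E=(E_2\xrightarrow{d_2}E_1\xrightarrow{d_1}E_0)$ be a complex of
finitely generated, based, free $A[H]$-modules. We call it
\emph{$\chi$-standard} if all monomials in $d_1$ and $d_2$ have nonnegative
weight, and the complex $E^\chi$ formed by the weight zero parts $d_i^\chi$
is exact in the middle.

The next lemma is a form of the finiteness of the Gr\"obner fan \cite{MR},
proved by Sikora's compactness argument \cite{Sa}. For crossed products
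over division rings, a related invariant was introduced by Brookes and
Groves \cite{BrG} and shown to be polyhedral by Wadsley \cite{Wad}.

\begin{lemma}
\label{lem:groebner}
Let $A$ be Noetherian and $L\subseteq A[H]^r$ a submodule. There is a
finite list of complexes $E$ with $E_0=A[H]^r$ and $\im d_1=L$ which
contains a $\chi$-standard complex for every $\chi$.
\end{lemma}

\begin{proof}
Identify $H$ with the vectors in $\Z^{n+1}$ with zero sum, and put
$P=A[y_0,\dots,y_n]$. Then $A[H]$ is the part of total degree zero of
$P[y_0^{-1},\dots,y_n^{-1}]$. Let $\tilde L\subseteq \tilde E_0=P^r$ be
spanned by the homogeneous $f$ with $y_0^{-\deg f}f\in L$.

Fix a total group order $\prec$ on $H$. It orders the finitely many
multidegrees of each total degree in $P$. The initial term of a
homogeneous vector is its component of least multidegree. Choose finitely
many homogeneous $g_a\in \tilde L$ whose initial terms generate the same
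submodule as all initial terms of $\tilde L$. Let $\tilde E_1$ be free on
generators $e_a$ having the multidegrees of these initial terms. Let
$\delta_1$ and $\delta_1^0$ send $e_a$ to $g_a$ and to its initial term,
respectively. By repeatedly cancelling initial terms, we can write a
homogeneous $f\in\tilde L$ of least multidegree $\alpha$ as $\delta_1(u)$,
with $u$ homogeneous and involving only multidegrees $\succeq\alpha$.

Choose finitely many multihomogeneous generators $s_b$ of $\ker\delta_1^0$.
Then $\delta_1(s_b)=\delta_1(u_b)$, where all multidegrees in $u_b$ exceed
that of $s_b$. Let $\tilde E_2$ be free on generators having the
multidegrees of the $s_b$, and let $\delta_2$ and $\delta_2^0$ send them to
$s_b-u_b$ and $s_b$. We have produced a complex $(\tilde E,\delta)$ with
\[
\im\delta_1=\tilde L,\qquad \delta=\delta^0+\sum\nolimits_{h\in\Delta}\delta^h .
\]
Here $\delta^h$ shifts multidegrees by $h$, the set $\Delta\subset H$ is
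finite and $\prec$-positive, and $(\tilde E,\delta^0)$ is exact in the
middle.

The total group orders on $H$ form a compact space, in which positivity of
$\Delta$ is an open condition. So we may select finitely many pairs
$(\tilde E,\Delta)$ such that every order makes one of the sets $\Delta$
positive. Given $\chi$, take an order refining $\chi$ and a pair suited to
it. Then $\chi\ge0$ on $\Delta$. In each total degree, the complex with
differential $\delta^0+\sum_{\chi(h)=0}\delta^h$ has a finite filtration
with associated graded differential $\delta^0$, so it is exact in the
middle. Finally, invert the $y_i$, rescale the generators to have
multidegree zero, and take the part of total degree zero.
\end{proof}

\begin{lemma}
\label{lem:standard}
Let $E$ be $\chi$-standard. Then $A_\chi\otimes E$ is exact in the middle.
If $\chi\notin\Trop(\coker d_1)$, then $d_1^\chi$ is surjective.
\end{lemma}

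\begin{proof}
Let $\epsilon>0$ be a lower bound for the positive weights in $d_1,d_2$.
Suppose $u\in A_\chi\otimes E_1$ has $v(u)\ge c$ and $v(d_1u)\ge c'$, where
$c<c'\le c+\epsilon$. The part of $u$ of weight less than $c'$ is killed by
$d_1^\chi$. It therefore equals $d_2^\chi w$, for some $w$ with weights in
$[c,c')$. Then $u-d_2w$ has the same image as $u$, and $v(u-d_2w)\ge c'$.

If $d_1u=0$, we repeat this indefinitely and find that $u$ is a boundary.
If $d_1u$ is a basis vector, finitely many steps achieve $v(u)\ge0$, and
then $d_1^\chi$ maps the weight zero part of $u$ to that vector.
\end{proof}

\begin{proposition}
\label{prop:fan}
Let $A$ be Noetherian and $M=A[H]^r/L$.
\begin{enumerate}
\item \label{f1} $\Trop(M)$ is a finite union of closed rational
polyhedral cones.
\item \label{f2} Finitely many matrices $U$ suffice in Lemma
\ref{lem:equiv}\textup{(b)} for all $\chi\notin\Trop(M)$.
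\item \label{f3} Each $A_\chi$ is flat as a right $A[H]$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the hyperplanes $\chi(h)=0$, where $x^h\neq 1$ occurs in a complex
from Lemma \ref{lem:groebner}. They divide $\Hom(H,\R)$ into finitely many
relatively open rational cones. For each such cone $\sigma$, one complex
$E$ is $\chi$-standard for all $\chi\in\sigma$, and $E^\chi=E^\sigma$ does
not depend on $\chi\in\sigma$.

If $d_1^\sigma$ is not onto, then $\sigma\subseteq\Trop(M)$ by Lemma
\ref{lem:standard}. Otherwise it has a right inverse $s$. The exponents in
$d_1^\sigma$ lie in the subgroup of $H$ annihilated by $\sigma$, so we may
delete from $s$ all monomials with exponents outside this subgroup. Then
$d_1s=1+U$, with $U$ positive on all of $\sigma$. Since $\Trop(M)$ is
closed, this proves \eqref{f1} and \eqref{f2}. Lastly, $\Tor_1(A_\chi,M)$
is a quotient of $H_1(A_\chi\otimes E)=0$, for every finitely generated
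$M$. This proves \eqref{f3}.
\end{proof}

For $A$ Noetherian and $D$ a complex of finitely generated free
$A[H]$-modules, put $\Trop^q(D)=\bigcup_{i\le q}\Trop(H_i(D))$. By flatness,
\begin{equation}
\label{eq:tropD}
\chi\notin\Trop^q(D)\iff A_\chi\otimes D\text{ is $q$-acyclic}.
\end{equation}

\subsection{Descent to a subring}
In the next lemma the subrings need not be Noetherian, and the index $j$
does not depend on $\chi$.

\begin{lemma}
\label{lem:descent}
Let a Noetherian ring $A$ be an increasing union of subrings $A^{(j)}$,
and let $D$ be a complex of finitely generated free modules over one of the
rings $A^{(j)}[H]$. Put $D_A=A[H]\otimes D$ and fix $q$. For all large $j$,
the complex $A^{(j)}_\chi\otimes D$ is $q$-acyclic for every
$\chi\notin\Trop^q(D_A)$.
\end{lemma}

\begin{proof}
We treat complexes for which $D_A$ is $(s-1)$-acyclic, by descending
induction on $s$. For $s=q+1$, a contraction of $D_A$ in degrees at most
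$q$ has only finitely many coefficients, and the claim follows.

For $s\le q$, write $H_s(D_A)=A[H]^r/L$. Let $U$ be one of the finitely many
matrices of Proposition \ref{prop:fan}\eqref{f2}. Regard
$1+U\colon A[H]^r\to A[H]^r$ as a complex in degrees $s+1$ and $s$. Since
$\im(1+U)\subseteq L$, this complex admits a chain map to $D_A$ which is
onto in $H_s$. For large $j$ the mapping cone $D^U$ is defined over
$A^{(j)}[H]$, and $D^U_A$ is $s$-acyclic. If $\chi\notin\Trop^q(D_A)$, then
some $U$ is $\chi$-positive. For that $U$, the inclusion $D\to D^U$ induces
homology isomorphisms over both $A^{(j)}_\chi$ and $A_\chi$. Now apply the
inductive hypothesis to the finitely many complexes $D^U$.
\end{proof}

\subsection{Specialization}
Fix a nonprincipal ultrafilter $\omega$ on the natural numbers; ``almost
all'' refers to $\omega$. Let $A$ be Noetherian, and let $A\to\ult A_l$ be
a ring homomorphism to an ultraproduct. By lifting a presentation matrix,
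we obtain from a finitely generated $A$-module $M$ a sequence of
$A_l$-modules $M_l$ with $(\ult A_l)\otimes_AM=\ult M_l$. Maps lift in the
same way. The homomorphism is faithfully flat precisely when each short
exact sequence of finitely generated modules stays exact, and each nonzero
such module stays nonzero, for almost all $l$.

The following lemma is modeled on a theorem of van den Dries and Schmidt
\cite{DS} for polynomial rings. Its proof uses a Mayer--Vietoris
presentation in the sense of Waldhausen \cite{Wh}.

\begin{lemma}
\label{lem:flat}
Let $A$ be Noetherian and $\Gamma$ virtually polycyclic, and let
$R=A*\Gamma$ and $R_l=A_l*\Gamma$ be crossed products. Let $R\to\ult R_l$
be a ring homomorphism taking each homogeneous component into the
ultraproduct of the corresponding components. If $A\to\ult A_l$ is
faithfully flat, then so is $R\to\ult R_l$.
\end{lemma}

\begin{proof}
Put $R_\omega=\ult R_l$. Using a subnormal series, we may assume that
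$\Gamma$ is finite or infinite cyclic. In the first case,
$R_\omega=(\ult A_l)\otimes_AR$ as right $R$-modules, and we are done.

In the second case let $t\in R$ be a unit of degree $1$, and let $M\ne0$ be
a finitely generated $R$-module. Choose generators $u_a$ and finitely many
defining relations, involving only $t^0,\dots,t^k$, with $k\ge 1$. Put
\[
M'=\sum\nolimits_{a,\,0\le s<k}At^su_a,\qquad
M''=\sum\nolimits_{a,\,0\le s\le k}At^su_a .
\]
We claim there is an exact sequence
\[
0\to R\otimes_AM'\xrightarrow{\ \alpha-\beta\ }R\otimes_AM''\to M\to0,
\]
where $\alpha(r\otimes u)=r\otimes u$ and
$\beta(r\otimes u)=rt^{-1}\otimes tu$. The elements $1\otimes u_a$ generate
the cokernel and satisfy the defining relations there, so the cokernel is
$M$. The maps $\alpha$ and $\beta$ are injective and graded, of degrees $0$
and $-1$. Hence $\alpha-\beta$ takes each nonzero element to one with at
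least two nonzero homogeneous components. In particular it is injective.

The maps $\alpha,\beta$ are induced by injections of $M'$ into the finitely
generated $A$-modules $M''$ and $t^{-1}A\otimes_AM''$. For almost all $l$
these remain injective, and $M''_l\ne0$. By the same degree argument,
$\alpha_l-\beta_l$ is injective and $M''_l$ embeds in its cokernel. So
$R_\omega\otimes(\alpha-\beta)$ is injective and $R_\omega\otimes_RM\ne0$.
Moreover, $R_\omega$ is flat over $A$, because $R_l$ is free over $A_l$.
Thus $\Tor_1^R(R_\omega,R\otimes_AM'')=0$, and the exact sequence gives
$\Tor_1^R(R_\omega,M)=0$.
\end{proof}

\begin{lemma}
\label{lem:special}
Let $A\to\ult A_l$ be faithfully flat, with $A$ and all $A_l$ Noetherian.
Let $D$ be a complex of finitely generated free $A[H]$-modules, and obtain
$D_l$ by lifting the coefficients of its differentials through degree
$q+1$. Then $\Trop^q(D)\subseteq\Trop^q(D_l)$ for almost all $l$.
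\end{lemma}

\begin{proof}
By Lemma \ref{lem:flat}, the map $A[H]\to\ult (A_l[H])$ is faithfully flat.
So if $M=H_i(D)$ with $i\le q$, then $M_l=H_i(D_l)$ for almost all $l$.
Let $\sigma\subseteq\Trop(M)$ be one of the finitely many cones in the proof
of Proposition \ref{prop:fan}, and let $E$ be its standard complex. Lift
the nonzero coefficients of $E$. For almost all $l$, the result $E_l$ is a
complex with cokernel $M_l$, the complex $(E^\sigma)_l$ is exact in the
middle, and $(d_1^\sigma)_l$ is not onto. For these $l$, Lemma
\ref{lem:standard} gives $\sigma\subseteq\Trop(M_l)$.
\end{proof}

\section{Upper bounds for the BNSR invariants}
\label{sect:bound}

From now on $X$ is a connected CW-complex of finite type, $G=\pi_1(X)$, and
$C$ is the cellular chain complex of the universal cover, regarded as a
complex of left $\Z G$-modules. We write $g\mapsto\bar g$ for the
projection of $G$ onto $H=G_{\mathrm{ab}}/\mathrm{torsion}$, and identify
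$H^1(X,\R)$ with $\Hom(H,\R)$.

\subsection{Novikov--Sikorav homology}
A nonzero character $\chi$ belongs to $\Sigma^q(X,\Z)$ if, over the monoid
ring of $\{g\mid\chi(g)\ge0\}$, the complex $C$ is chain homotopy
equivalent to a free complex which is finitely generated in degrees at most
$q$. Let $\Lambda_\chi$ be the ring of series $\sum n_gg$ with integer
coefficients having, for each $c$, finitely many terms with $\chi(g)\le c$.
(This ring is denoted $\widehat{\Z G}_{-\chi}$ in \cite{Su}.) We use the
following criterion, which goes back to Sikorav in degree one.

\begin{theorem}[\cite{FGS}]
\label{thm:fgs}
A nonzero character $\chi$ lies in $\Sigma^q(X,\Z)$ if and only if
$\Lambda_\chi\otimes_{\Z G}C$ is $q$-acyclic.
\end{theorem}

\subsection{The tropical bound}
A homomorphism $\rho\colon G\to A^\times$ defines a ring map
$\Z G\to A[H]$, $g\mapsto\rho(g)x^{\bar g}$. For $A$ Noetherian we set
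\[
\Trop^q(X,\rho)=\Trop^q\big(A[H]\otimes_{\Z G}C\big).
\]
For the natural map $G\to(\Z\Gamma)^\times$, where $\Gamma$ is a virtually
polycyclic quotient, we write $\Trop^q(X,\Gamma)$. If $G\to H$ factors
through $\Gamma$, then $A[H]=\Z[\Gamma\times H]$ is free over the
diagonally embedded $\Z\Gamma$, and so
\begin{equation}
\label{eq:cover}
H_i\big(A[H]\otimes_{\Z G}C\big)=A[H]\otimes_{\Z\Gamma}H_i(X^\Gamma,\Z).
\end{equation}
Thus $\Trop^q(X,\Gamma)$ depends only on the homology modules of the
$\Gamma$-cover $X^\Gamma$.

By \eqref{eq:tropD}, composing $\rho$ with a homomorphism of Noetherian
rings can only shrink $\Trop^q(X,\rho)$. In particular, larger quotients
$\Gamma$ give larger tropical varieties.

\begin{proposition}
\label{prop:bound}
The set $\Trop^q(X,\rho)$ is a finite union of closed rational polyhedral
cones, and the inclusion \eqref{eq:bound} holds.
\end{proposition}

\begin{proof}
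The first claim follows from Proposition \ref{prop:fan}. The map
$\Z G\to A[H]$ extends to $\Lambda_\chi\to A_\chi$, so the second follows
from Theorem \ref{thm:fgs} and \eqref{eq:tropD}.
\end{proof}

\begin{remark}
\label{rem:compare}
Here is how the earlier bounds follow. Let $\K$ be a field, complete for a
real valuation $\upsilon$, and let $\tau\colon G\to\GL_r(\K)$ have entries
in the valuation ring. These entries generate a finitely generated ring
$B$. Split $G_{\mathrm{ab}}=\Theta\times H$, put $A=M_r(B)[\Theta]$, and
let $\rho(g)$ be $\tau(g)$ times the $\Theta$-component of $g$. For a
character $\eta\colon G\to\K^\times$ with $\chi=\upsilon\circ\eta$,
evaluation at $\eta$ converges and gives a ring map $A_\chi\to M_r(\K)$.
So if $H_i(X,\tau\otimes\eta)\ne0$ for some $i\le q$, then
$\chi\in\Trop^q(X,\rho)$. Being closed, this set contains the
tropicalization of the jump loci twisted by $\tau$.

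Trivial $\tau$ gives the bounds of \cite{Su,LL}. The representations
allowed in \cite{LS} are bounded. They therefore preserve a norm, and take
the above form after a field extension and a conjugation.
\end{remark}

\section{Series and fractions along a residual chain}
\label{sect:series}

In this section $N$ is a group with a descending chain of normal subgroups
$N_l$ such that $\bigcap N_l=1$ and each $\Pi_l=N/N_l$ is poly-$\Z$. For a
subgroup $T\le N$, we write $T_l$ for its image in $\Pi_l$. The groups
$\Pi_l$ need not be bi-orderable, so series on them need not form a ring.
Following the approach of Dubrovin and Gr\"ater (see \cite{Gr}), we work
instead with operators on series.

\subsection{Orders}
\label{subsec:orders}
Given a left order on $N$, call a homomorphism $\phi\colon T\to\R$
\emph{monotone} if $\phi(g)\ge0$ whenever $g>1$. Let $\Omega$ be the set of
left orders for which every $N_l$ is convex and every nontrivial, finitely
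generated subgroup $T$ has a nonzero monotone homomorphism $\phi_<$. (The
second condition says that the order is Conradian.) Each order in $\Omega$
induces a left order on each $\Pi_l$. Automorphisms of $N$ preserving all
the $N_l$ act on $\Omega$. The set $\Omega$ is nonempty: refine the chain
to a subnormal series with infinite cyclic factors, and order
lexicographically.

Fix such a $T$. The homomorphism $\phi_<$ is unique up to a positive
factor, since two nonzero homomorphisms that are not positively
proportional take opposite signs on some element. The pairs $(<,[\phi])$
with $\phi$ monotone form a closed subset of the product of the compact
space of left orders with the character sphere of $T$. It follows that
$\Omega$ is compact and that $[\phi_<]$ depends continuously on
${<}\in\Omega$.

If $T\not\le N_l$, then $\phi_<$ is bounded on the proper convex subgroup
$T\cap N_l$, so it factors through $T_l$. The spaces
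$\Hom(T_l,\R)\subseteq\Hom(T,\R)$ increase with $l$, hence stabilize. Let
$T'$ be the common kernel of their elements. Then $T/T'$ is free abelian of
finite rank, $T'\ge T\cap N_l$ for large $l$, and every $\phi_<$ vanishes
on $T'$.

\subsection{Admissible matrices}
Fix a commutative ring $\kk$, an order ${<}\in\Omega$, and an index $j$.
For $\gamma\in\Pi_j$, let $\kk[\gamma]\subseteq\kk N$ be the span of the
coset $\gamma$. Consider matrices $F=(F_{\gamma\delta})$ indexed by
$\Pi_j\times\Pi_j$, with $F_{\gamma\delta}\in\kk[\gamma\delta^{-1}]$. We
call $F$ \emph{admissible} if there is no infinite sequence of distinct
pairs $(\gamma_s,\delta_s)$ with
\[
F_{\gamma_s\delta_s}\ne0,\qquad \gamma_1\ge\gamma_2\ge\cdots,\qquad
\delta_1\le\delta_2\le\cdots .
\]
Let $F,F'$ be admissible. There is then no infinite sequence of distinct
triples with $F_{\gamma_s\delta_s}\ne0\ne F'_{\delta_s\epsilon_s}$, with
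$\gamma_s$ nonincreasing, and with $\epsilon_s$ nondecreasing. Indeed, we
may assume $\delta_s$ monotone. Admissibility of one factor then makes its
pair of indices eventually constant, which contradicts admissibility of the
other. So the admissible matrices form a ring $\cE_j(\kk,<)$. It contains
$\kk N$, where $g\in N$ has entry $g$ in each position $(g\delta,\delta)$.

For a $\kk N_j$-module $V$, the induced module is
$\bigoplus_{\gamma}\kk[\gamma]\otimes_{\kk N_j}V$. Let $V\ser{\Pi_j}$
consist of the elements of the corresponding direct product that have
well-ordered support. Every sequence in a well-ordered set has a
nondecreasing subsequence. Hence matrix multiplication makes $V\ser{\Pi_j}$
an $\cE_j(\kk,<)$-module, extending the action of $N$ on $\Ind_{N_j}^NV$.

For $l\ge j$ there is a ring homomorphism $\cE_j(\kk,<)\to\cE_l(\kk,<)$,
which we call \emph{refinement}. If $\gamma',\delta'\in\Pi_l$ lie over
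$\gamma,\delta$, the new entry in position $(\gamma',\delta')$ is the part
of $F_{\gamma\delta}$ supported on $\gamma'\delta'^{-1}$. The refined
matrix is admissible, because a forbidden sequence would eventually stay
over a single pair $(\gamma,\delta)$, and $F_{\gamma\delta}$ is a finite
sum.

Let $\bar\cE_l(\kk,<)$ be the ring of admissible matrices for the group
$\Pi_l$ and its trivial subgroup. Refining and then applying
$\kk N\to\kk\Pi_l$ to the entries gives a ring homomorphism
\[
\cE_j(\kk,<)\to\bar\cE_l(\kk,<),\qquad F\mapsto F_l .
\]
We have $F_l=0$ exactly when all entries of $F$ vanish in $\kk\Pi_l$.
Therefore
\begin{equation}
\label{eq:vanish}
F_{l+1}=0\ \Rightarrow\ F_l=0,\qquad\text{and}\qquad
F_l=0\text{ for all $l\ge j$}\ \Rightarrow\ F=0 .
\end{equation}

The \emph{expansion} of $F$ is the formal sum $\sum_\gamma F_{\gamma1}$. It
is a series on $N$ whose support is well ordered and meets each coset of
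$N_j$ in a finite set. It is unchanged by refinement, and it projects to
the expansion of $F_l$. We write $\lt_<$ for the first term of a nonzero
series, or of the expansion of a matrix.

Call $F$ \emph{regular} if there is an order-preserving bijection $\lambda$
of $\Pi_j$ such that the first nonzero entry of each column $\delta$ is in
row $\lambda(\delta)$ and belongs to $\kk^\times N$. These entries form the
\emph{leading part} $F^0$ of $F$. The next lemma is a version of a known
fact about operators on generalized power series \cite{Ho}. We prove it by
the minimal bad sequence method of Nash-Williams.

\begin{lemma}
\label{lem:regular}
The regular matrices form a group, on which $F\mapsto F^0$ is a
homomorphism.
\end{lemma}

\begin{proof}
The assertion about products is immediate. For inverses, write
$F=F^0(1-U)$. Here $F^0$ is invertible, and $U_{\gamma\delta}=0$ unless
$\gamma>\delta$. A \emph{path} of length $k\ge0$ is a sequence
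$\gamma_0<\dots<\gamma_k$ with all $U_{\gamma_i\gamma_{i-1}}\ne0$. Call an
infinite sequence of distinct paths \emph{bad} if the initial points are
nondecreasing and the endpoints are nonincreasing. If there is no bad
sequence, then $\sum U^k$ is a well-defined admissible matrix, inverse to
$1-U$, and we are done.

Otherwise choose a bad sequence $p_1,p_2,\dots$ in which each $p_s$ is as
short as possible, given its predecessors. No $p_s$ has length zero, since
all later paths would then equal it. Let $p'_s$ be $p_s$ with its endpoint
removed. As $U$ is admissible, the endpoints of the $p'_s$ have no strictly
increasing subsequence, and no path occurs infinitely often among the
$p'_s$. So there are $s_1<s_2<\cdots$ for which the paths $p'_{s_i}$ are
distinct and have nonincreasing endpoints. These endpoints are strictly
smaller than that of $p_{s_1}$. Hence
$p_1,\dots,p_{s_1-1},p'_{s_1},p'_{s_2},\dots$ is bad, contrary to the
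choice of $p_{s_1}$.
\end{proof}

We shall also use the following observation.
\begin{equation}
\label{eq:lift}
\parbox{0.82\textwidth}{An admissible matrix over $\Z/e$ is invertible if
it is invertible modulo each prime dividing $e$.}
\end{equation}
Indeed, reduction to the product of the matrix rings over these prime
fields is surjective and has nilpotent kernel.

\subsection{Fractions}
Let $\kk$ be a field. The Noetherian domain $\kk\Pi_l$ has a division ring
of fractions $\cD(\kk\Pi_l)$. A nonzero $a\in\kk\Pi_l$ is regular in
$\bar\cE_l(\kk,<)$, with $\lambda(\delta)$ the least of the elements
$g\delta$ for $g$ in the support of $a$. (A minimum of finitely many
order-preserving bijections is again one.) So $\cD(\kk\Pi_l)$ embeds in
$\bar\cE_l(\kk,<)$, and its nonzero elements are regular. In particular, an
element of $\cD(\kk\Pi_l)$ is determined by its expansion. By the formula
for inverses above, the matrix of an element of $\cD(\kk T_l)$ is supported
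on the pairs with $\gamma\delta^{-1}\in T_l$.

The \emph{content} of $a\in\Z\Pi_l$ is the greatest common divisor of its
coefficients, and $a$ is \emph{primitive} if its content is $1$. Since each
$\F_p\Pi_l$ is a domain, the content extends to a multiplicative map
$\cont\colon\cD(\Q\Pi_l)\to\Q_{\ge0}$. Its $p$-adic order is a valuation
$v_p$, with residue division ring $\cD(\F_p\Pi_l)$. The elements of integer
content form a ring $\cO(\Pi_l)$. They are the fractions $s^{-1}a$ with
$a,s\in\Z\Pi_l$ and $s$ primitive, so $\cO(\Pi_l)$ is the Ore localization
of $\Z\Pi_l$ at the primitive elements. Each of its one-sided ideals is
generated by an integer. By \eqref{eq:lift}, there are natural
homomorphisms
\begin{equation}
\label{eq:Omaps}
\cO(\Pi_l)\to\bar\cE_l(\kk,<),\qquad \kk=\Q\text{ or }\kk=\Z/e .
\end{equation}

For $T\le N$, let $\cD_T$ be the division subring of $\ult\cD(\Q\Pi_l)$
generated by $T$, as in Jaikin-Zapirain \cite{JZ}. Now let $\kk$ be a prime
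field. If $\kk=\Q$, put $\cK_T=\cD_T$. If $\kk=\F_p$, let
$\cK_T\subseteq\ult\cD(\F_p\Pi_l)$ consist of the residues of those
$u\in\cD_T$ with $v_p(u_l)\ge0$ for almost all $l$. In both cases $\cK_T$
is a division subring of $\ult\cD(\kk T_l)$ containing $\kk T$. Each of its
elements comes from a finitely generated subgroup of $T$.

\begin{lemma}
\label{lem:fraction}
Let $T\ne1$ be finitely generated, and let $\{g_\beta\}$ be a transversal
for $T'$ in $T$. Every $u\in\cK_T$ has the form $ab^{-1}$, with $a$ and $b$
in the direct sum $\bigoplus_\beta g_\beta\cK_{T'}$.
\end{lemma}

\begin{proof}
For large $l$ we have $T_l/T'_l=T/T'$. By clearing denominators, we see
that the sum of the spaces $g_\beta\cD(\kk T'_l)$ is direct, and that
$v_p(\sum g_\beta a_\beta)=\min v_p(a_\beta)$ for
$a_\beta\in\cD(\Q T'_l)$. So $\bigoplus g_\beta\cD_{T'}$ is a crossed
product $\cD_{T'}*(T/T')$. This is a Noetherian domain, and its ring of
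fractions is $\cD_T$. That settles the case $\kk=\Q$.

For $\kk=\F_p$, write a lift of $u$ as $ab^{-1}$. Among the finitely many
coefficients of $b$, one has the least valuation for almost all $l$.
Multiply $a$ and $b$ on the right by its inverse. Then $v_p(b_l)=0$ and
$v_p(a_l)\ge0$ for almost all $l$, and we may reduce all coefficients
modulo $p$.
\end{proof}

\subsection{Leading terms}
Expansions can involve infinitely many cancellations, so the following
continuity property needs proof. The descent through subgroups used below
is in the spirit of the complexity inductions in \cite{Gr,JZ}. Here it
terminates because Hirsch length drops.

\begin{lemma}
\label{lem:constant}
Let $\kk$ be a prime field, let $0\ne u\in\cK_N$, and fix $j$. Suppose that
for every ${<}\in\Omega$ there is a series $u_<$ on $N$ whose support is
well ordered and meets each coset of $N_j$ in a finite set, and which
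projects to the expansion of $u_l$ for almost all $l$. Then $\lt_<(u_<)$ is
a locally constant function on $\Omega$.
\end{lemma}

\begin{proof}
Fix ${<_0}\in\Omega$. Choose a finitely generated $T$ with $u\in\cK_T$, and
suppose $T\not\le N_j$. Let $\phi=\phi_{<_0}\colon T\to\R$. We claim there
are $g\in T$, a nonzero $u'\in\cK_{\ker\phi}$, and a neighborhood $\cU$ of
$<_0$ such that, for almost all $l$,
\begin{enumerate}
\item[(i)] $\lt_<(u_l)=\lt_<(gu'_l)$ for all ${<}\in\cU$;
\item[(ii)] the $<_0$-expansion of $gu'_l$ is an initial segment of that
of $u_l$.
\end{enumerate}

Write $u=ab^{-1}$ as in Lemma \ref{lem:fraction}. Let $a^0$ be the sum of
those nonzero components $g_\beta a_\beta$ of $a$ for which $\phi(g_\beta)$
is least, and define $b^0$ likewise. Since $T'\le\ker\phi$, we can write
$a^0(b^0)^{-1}=gu'$ with $g\in T$ and $0\ne u'\in\cK_{\ker\phi}$. Let $\cU$
consist of the orders for which $\phi_<$ is strictly smaller on each
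$g_\beta$ occurring in $a^0$ than on each one occurring in $a-a^0$, and
likewise for $b$. It is a neighborhood of $<_0$, by \S\ref{subsec:orders}.

We work in the block $T_l\times T_l$ of our matrices. Column $\delta$ of
$(g_\beta a_\beta)_l$ is supported on $g_\beta T'_l\delta$, where $\phi_<$
has the constant value $\phi_<(g_\beta)+\phi_<(\delta)$. So for
${<}\in\cU$, the matrices $a_l$ and $a^0_l$ have the same leading part on
this block, and so do $b_l$ and $b^0_l$. Lemma \ref{lem:regular} gives (i).

For the order $<_0$, a nonzero sum $\sum g_\beta c_\beta$ shifts the
$\phi$-value of the first term of a series on $T_l$ by
$\min\{\phi(g_\beta)\mid c_\beta\ne0\}$. Its inverse shifts that value by
the opposite amount. The identity
\[
u-gu'=(a-a^0)b^{-1}-a^0(b^0)^{-1}(b-b^0)b^{-1}
\]
therefore shows that $\phi>\phi(g)$ on the support of the expansion of
$u_l-gu'_l$. On the support of the expansion of $gu'_l$ we have
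$\phi=\phi(g)$. This proves (ii).

The claim did not use the series $u_<$, so we may apply it again to $u'$
and a finitely generated subgroup of $\ker\phi$. Properties (i) and (ii)
compose, as the orders are left invariant. Since $\phi$ factors through
$T_j$, each step lowers the Hirsch length of the image in $\Pi_j$. After
finitely many steps (none, if $T\le N_j$), we obtain (i) and (ii) with
$g\in N$ and $0\ne u'\in\cK_{N_j}$.

Now the expansion of $gu'_l$ is supported on $gN_j/N_l$. The part of
$u_{<_0}$ on $gN_j$ is a finite sum, whose support injects into $\Pi_l$ for
large $l$. By (ii), there is a subsum $w\in\kk N$ whose image $w_l$ is the
$<_0$-expansion of $gu'_l$ for almost all $l$. For these $l$ we have
$gu'_l=w_l$ in $\cD(\kk\Pi_l)$.

Finally, fix ${<}\in\cU$. For almost all $l$, the terms $\lt_<(u_<)$ and
$\lt_<(w)$ project to $\lt_<(u_l)$ and $\lt_<(w_l)$, which agree by (i).
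Hence $\lt_<(u_<)=\lt_<(w)$. The right side is locally constant in $<$,
because $w$ is a finite sum.
\end{proof}

\subsection{An integral ring of fractions}
Let $\cO^{(j)}$ be the set of sequences $f=(f_l)_{l\ge j}$, with
$f_l\in\cO(\Pi_l)$, that satisfy three conditions.
\begin{enumerate}
\item[(O1)] The class of $f$ in $\ult\cD(\Q\Pi_l)$ lies in $\cD_N$.
\item[(O2)] For each ${<}\in\Omega$, and for $\kk=\Q$ and each $\kk=\Z/e$,
there is a matrix $F=F(\kk,<)\in\cE_j(\kk,<)$ such that $F_l$ is the image
of $f_l$ under \eqref{eq:Omaps} for all $l\ge j$.
\item[(O3)] There is an integer $e_0\ge1$ such that all the matrices
$F(\Q,<)$ have entries in $\Z[1/e_0]N$.
\end{enumerate}
By \eqref{eq:vanish}, the matrices in (O2) are unique. So $\cO^{(j)}$ is a
ring containing $\Z N$, and each map $f\mapsto F(\kk,<)$ is a ring
homomorphism. If $f_l=s^{-1}a$ with $s$ primitive, the requirement in (O2)
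reads $sF_l=a$. It follows that $F(\Z/e,<)$ is the reduction of
$F(\Z/ee',<)$, and also of $F(\Q,<)$ when $e$ is prime to $e_0$.

By refinement, omitting the first term of a sequence defines a homomorphism
$\cO^{(j)}\to\cO^{(j+1)}$. Let $\cO$ be the direct limit. Automorphisms of
$N$ preserving all the $N_l$ act compatibly on all these rings.

\begin{theorem}
\label{thm:ring}
With notation as above, the following hold.
\begin{enumerate}
\item \label{r1} The maps $\cO^{(j)}\to\cO$ are injective, and every
nonzero element of $\cO$ is a positive integer times a unit.
\item \label{r2} The ring $\cO$ is Noetherian, and
$\cO\to\ult\cO(\Pi_l)$ is faithfully flat.
\item \label{r3} If $V$ is a $\Z N_j$-module which is torsion or
torsion-free as an abelian group, then $\Ind_{N_j}^NV$ embeds, as a
$\Z N$-module, in an $\cO^{(j)}$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{r1} Let $f\in\cO^{(j)}$. An integer $e\ge 1$ divides $\cont(f_l)$
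exactly when $F(\Z/e,<)_l=0$. By \eqref{eq:vanish}, every divisor of
$\cont(f_{l+1})$ divides $\cont(f_l)$. In particular, $f_{l+1}=0$ implies
$f_l=0$, which proves injectivity.

If $f\ne0$, we may increase $j$ so that $\cont(f_l)$ is a constant $c>0$.
Then $F(\Z/c,<)=0$, so $F(\Z/ce,<)=cF'$ for an admissible matrix $F'$ over
$\Z/e$. Dividing the equations $sF_l=a$ by $c$ shows that $F'$ satisfies
(O2) for $f/c$. The remaining conditions are clear, and so
$f/c\in\cO^{(j)}$. It remains to show that $f$ is a unit of $\cO$ when
$c=1$.

Fix a prime field $\kk$. The sequence $f$ defines a nonzero $u\in\cK_N$,
and the expansions $u_<$ of the matrices $F(\kk,<)$ satisfy the hypothesis
of Lemma \ref{lem:constant}. Since $\Omega$ is compact, only finitely many
first terms $\lt_<(u_<)$ occur. Subtract each of them from $u$ in turn, and
apply the lemma again whenever the difference is nonzero. We find a finite
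set $Y\subset N$ that contains the first two support elements of every
$u_<$ (or the only one, if $u_<$ is a monomial). Increase $j$ so that $Y$
injects into $\Pi_j$. Since cosets of $N_j$ are convex, the first nonzero
entry in column $1$ of $F(\kk,<)$ is now the monomial $\lt_<(u_<)$.

For $g\in N$, define an order ${<'}\in\Omega$ by declaring $a<'b$ if
$ag<bg$. The reindexing $F'_{\gamma\delta}=F_{\gamma g,\delta g}$ gives
isomorphisms from the matrix rings for $<$ to those for $<'$. They fix the
group rings and commute with $F\mapsto F_l$. By uniqueness, they carry
$F(\kk,<)$ to $F(\kk,<')$. Hence every column of $F(\kk,<)$ begins with one
of our finitely many monomials. These entries survive in $F(\kk,<)_j$,
which is regular, being the matrix of a nonzero element of
$\cD(\kk\Pi_j)$. Therefore $F(\kk,<)$ is regular, and so invertible, for
every ${<}\in\Omega$.

Do this first for $\kk=\Q$. Choose a multiple $e_1$ of $e_0$ such that the
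finitely many leading coefficients are units in $\Z[1/e_1]$. By Lemma
\ref{lem:regular}, all the matrices $F(\Q,<)$ are invertible over
$\Z[1/e_1]$. So $F(\F_p,<)$ is invertible whenever $p\nmid e_1$. Next,
increase $j$ to deal with the finitely many primes dividing $e_1$. By
\eqref{eq:lift}, all the matrices $F(\Z/e,<)$ are then invertible. The
inverse matrices show that $(f_l^{-1})_{l\ge j}$ belongs to $\cO^{(j)}$.

\eqref{r2} By \eqref{r1}, every left ideal of $\cO$ is generated by an
integer. The ring $\ult\cO(\Pi_l)$ has no $\Z$-torsion, so it is flat over
$\cO$. No integer greater than $1$ is invertible in it, so it is faithfully
flat.

\eqref{r3} Fix an order in $\Omega$. If $V$ is torsion-free, use
$(V\otimes\Q)\ser{\Pi_j}$. If $V$ is torsion, use the union over $e$ of the
modules $V[e]\ser{\Pi_j}$, where $V[e]$ is the $e$-torsion of $V$. The
actions of $\cO^{(j)}$ on these modules are compatible, as noted after the
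definition of $\cO^{(j)}$.
\end{proof}

\section{Sharpness of the tropical bound}
\label{sect:main}

We return to the space $X$. We first express membership in
$\Sigma^q(X,\Z)$ through cohomology with coefficients in induced modules.
We then use Theorem \ref{thm:ring} to make this cohomology vanish.

\subsection{A cohomological test}
Fix a nonzero character $\chi$. For a $\Z G$-module $W$, let $W^\chi$ be
the group of all functions $\xi\colon\R\to W$ whose support is bounded
below, with the action $(g\xi)(c)=g\,\xi(c-\chi(g))$. This action extends
to $\Lambda_\chi$. Put
\[
h^s_\chi(W)=H^s\big(\Hom_{\Z G}(C,W^\chi)\big).
\]
The functor $W\mapsto W^\chi$ is exact, so short exact sequences of modules
give long exact sequences in $h^*_\chi$.

Suppose $W$ is a module over a ring $B$, with $G$ acting through a
homomorphism $G\to B^\times$. Then $W^\chi$ is a $B_\chi$-module, by
$(bx^h\xi)(c)=b\,\xi(c-\chi(h))$. Consequently,
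\begin{equation}
\label{eq:kill}
B_\chi\otimes_{\Z G}C\text{ is $m$-acyclic}\ \Longrightarrow\
h^s_\chi(W)=0\text{ for all $s\le m$}.
\end{equation}

\begin{lemma}
\label{lem:test}
Let $K$ be a subgroup of finite index in $\ker\chi$. If
$h^s_\chi(\Ind_K^GV)=0$ for all $s\le q$ and all $\Z K$-modules $V$, then
$\chi\in\Sigma^q(X,\Z)$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\chi$. If $\chi\notin\Sigma^q(X,\Z)$, let $s\le q$
be least such that $M=H_s(\Lambda\otimes C)\ne0$. The complex splits below
degree $s$. So $M$ has a finite generating set $\{u_a\}$, and
$h^s_\chi(W)=\Hom_\Lambda(M,W^\chi)$ for every $W$.

Let $\Lambda^+$ consist of the series supported where $\chi>0$, and let
$M^+=\sum\Lambda^+u_a$. Then $M^+\ne M$, because $1-U$ is invertible for
every square matrix $U$ over $\Lambda^+$. Let $\pi\colon M\to V=M/M^+$ be
the projection, a map of $\Z K$-modules. Put $W=\Ind_K^GV$ and
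\[
\theta(u)(c)=\sum_{gK\,:\,\chi(g)=c}g\otimes\pi(g^{-1}u)\in W .
\]
The sum is finite, and $\theta$ is $G$-equivariant. If
$u=\sum\lambda_au_a$, with all $\lambda_a$ supported where $\chi\ge c_0$,
then $\theta(u)$ vanishes below $c_0$. So $\theta(u)\in W^\chi$. If moreover
$\lambda\in\Lambda$ is supported where $\chi\ge c_1$, then both
$\theta(\lambda u)$ and $\lambda\theta(u)$ vanish below $c_0+c_1$. Every
series is a finite sum plus such a $\lambda$, with $c_1$ as large as we
please, so $\theta$ is $\Lambda$-linear. Finally, $\theta(u)(0)$ has
$1\otimes\pi(u)$ as a component. Thus $\theta\ne0$, and $h^s_\chi(W)\ne0$.
\end{proof}

\begin{corollary}
\label{cor:polycyclic}
If $G$ is virtually polycyclic, then
$\Sigma^q(X,\Z)=S(\Trop^q(X,G))^{\compl}$ for every $q$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:kill} with $B=\Z G$, and then Lemma \ref{lem:test}. The
other inclusion is \eqref{eq:bound}.
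\end{proof}

\subsection{Dimension shifting along the chain}
Now let $G$ be virtually residually poly-$\Z$. Subgroups of finite products
of poly-$\Z$ groups are poly-$\Z$, and $G$ is countable. By taking finite
intersections of conjugates, we therefore find normal subgroups
$N_0\ge N_1\ge\cdots$ of $G$ with trivial intersection such that $G/N_0$ is
finite and each $N_0/N_l$ is poly-$\Z$. Fix $m$, and write
\[
\mathcal T_l=\Trop^m(X,G/N_l).
\]
These sets increase with $l$.

\begin{lemma}
\label{lem:step}
For each $i$ there is $j\ge i$ with the following property. Every
$\Z N_j$-module $V$ which is torsion or torsion-free as an abelian group
fits into an exact sequence
\[
0\to\Ind_{N_j}^GV\to W\to\Ind_{N_i}^GV'\to0
\]
in which $h^s_\chi(W)=0$ for all $s\le m$ and all nonzero
$\chi\notin\mathcal T_j$.
\end{lemma}

\begin{proof}
Apply \S\ref{sect:series} to $N=N_i$ and the chain $(N_l)_{l\ge i}$.
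Conjugation by $G$ acts on the rings $\cO^{(j)}$, $\cO$, and $\cO(\Pi_l)$,
with $N$ acting by inner automorphisms. Tensoring these rings with $\Z G$
over $\Z N$ gives crossed products
\[
A^{(j)}=\cO^{(j)}*(G/N),\qquad A=\cO*(G/N),\qquad A_l=\cO(\Pi_l)*(G/N),
\]
equipped with compatible maps from $\Z G$. The rings $A$ and $A_l$ are
Noetherian, and $A$ is the increasing union of the $A^{(j)}$. By Theorem
\ref{thm:ring}\eqref{r2} and Lemma \ref{lem:flat}, the map $A\to\ult A_l$
is faithfully flat. Lemma \ref{lem:special} provides an $l$ such that
\[
\Trop^m(A[H]\otimes C)\subseteq\Trop^m(A_l[H]\otimes C)\subseteq\mathcal T_l .
\]
The second inclusion holds because $\Z G\to A_l$ factors through
$\Z[G/N_l]$. By Lemma \ref{lem:descent}, there is $j\ge l$ such that
$A^{(j)}_\chi\otimes C$ is $m$-acyclic for all $\chi\notin\mathcal T_j$.

By Theorem \ref{thm:ring}\eqref{r3}, the module $\Ind_{N_j}^NV$ embeds in an
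$\cO^{(j)}$-module $W'$. Let $V'$ be the quotient, and induce to $G$. The
middle term $W=\Ind_N^GW'=A^{(j)}\otimes_{\cO^{(j)}}W'$ is an
$A^{(j)}$-module, so \eqref{eq:kill} applies.
\end{proof}

\begin{proposition}
\label{prop:vanish}
There is an index $l$ such that $h^s_\chi(\Z G\otimes_\Z V)=0$ for all
$s\le m$, all abelian groups $V$, and all nonzero $\chi\notin\mathcal T_l$.
\end{proposition}

\begin{proof}
Put $i_{-1}=0$, and let $i_s$ be the index that Lemma \ref{lem:step}
assigns to $i_{s-1}$. Take $l=i_m$ and $0\neq\chi\notin\mathcal T_l$. We show by
induction on $s\le m$ that
\[
h^s_\chi\big(\Ind_{N_{i_s}}^GV\big)=0\quad
\text{for every $\Z N_{i_s}$-module $V$.}
\]
This is trivial for $s=-1$. For $s\ge0$, the module $V$ is an extension of
a torsion-free module by a torsion one, so we may assume it is of one of
these two kinds. Lemma \ref{lem:step} then gives an exact sequence
\[
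h^{s-1}_\chi\big(\Ind_{N_{i_{s-1}}}^GV'\big)\to
h^s_\chi\big(\Ind_{N_{i_s}}^GV\big)\to h^s_\chi(W)
\]
whose outer terms vanish. To finish, note that a module induced from the
trivial subgroup is induced from each $N_{i_s}$.
\end{proof}

\subsection{Proof of the main result}
\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Gamma=G/N_l$, with $l$ as in Proposition \ref{prop:vanish}, and let
$\chi\notin\mathcal T_l$ be nonzero. Let $K$ have finite index in
$\ker\chi$, let $P\to\Z$ be a projective resolution over $\Z K$, and let
$V$ be a $\Z K$-module. With the diagonal action of $K$, the modules
$I_a=\Ind_K^G(P_a\otimes_\Z V)$ resolve $W_0=\Ind_K^GV$. Each $I_a$ is a
direct summand of a module induced from the trivial subgroup. Hence
$h^s_\chi(I_a)=0$ for $s\le m$. Put $W_{a+1}=\ker(I_a\to W_a)$. Whenever
$h^s_\chi(I_a)=0$, there is an injection
\begin{equation}
\label{eq:shift}
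h^s_\chi(W_a)\hookrightarrow h^{s+1}_\chi(W_{a+1}).
\end{equation}

Suppose $\dim X\le m$. Then $h^s_\chi$ is identically zero for $s>m$, so
\eqref{eq:shift} holds for all $s$ and $a$. Iterating it gives
$h^s_\chi(W_0)=0$ for every $s$. By Lemma \ref{lem:test}, we have
$\chi\in\Sigma^m(X,\Z)$. Together with \eqref{eq:bound}, this proves
\eqref{m1}.

For \eqref{m2}, choose $K$ and $P$ so that $P$ has length
$d=\vcd(\ker\chi)$. Then $W_d=I_d$. For $s\le m-d$, the maps
\eqref{eq:shift} embed $h^s_\chi(W_0)$ in $h^{s+d}_\chi(I_d)=0$. Lemma
\ref{lem:test} completes the proof.
\end{proof}

\begin{remark}
The proof shows that $\Gamma$ may be any sufficiently deep quotient in any
given chain. For example, if $G$ is residually torsion-free nilpotent, then
$\Gamma$ may be taken to be nilpotent.
\end{remark}

\begin{corollary}
\label{cor:euler}
Let $X$ be a finite, connected complex of dimension $q+1$ and Euler
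characteristic zero, with $G$ virtually residually poly-$\Z$. Then
$\Sigma^q(X,\Z)=S(\Trop^q(X,\Gamma))^{\compl}$ for some virtually
polycyclic quotient $\Gamma$. In particular, this holds with $q=1$ for the
usual classifying $2$-complex of any group $F_n\rtimes\Z$.
\end{corollary}

\begin{proof}
Take $\Gamma$ from Theorem \ref{thm:main}, with $m=q+1$, and put
$A=\Z\Gamma$. Since $\Gamma$ is virtually poly-$\Z$, the ring $A$ embeds in
a matrix ring over a division ring $\cD$. In turn, $\cD_\chi$ embeds in the
Malcev--Neumann division ring over $\cD$ for an order on $H$ refining
$\chi$. So one-sided inverses of square matrices over $A_\chi$ are
two-sided.

If $A_\chi\otimes C$ is $q$-acyclic, then its top homology $M$ satisfies
$M\oplus A_\chi^r\cong A_\chi^r$ for some $r$, by the assumption on the
Euler characteristic. Hence $M=0$. Thus
$\Trop^q(X,\Gamma)=\Trop^{q+1}(X,\Gamma)$, and the claim follows from
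$\Sigma^{q+1}(X,\Z)\subseteq\Sigma^q(X,\Z)$ and \eqref{eq:bound}. Finally,
$F_n\rtimes\Z$ is residually poly-$\Z$, as one sees from the lower central
series of $F_n$.
\end{proof}

\section{Examples}
\label{sect:examples}

The three constructions in this section prove Theorem \ref{thm:optimal}.

\subsection{The shift in degree}

\begin{example}
\label{ex:shift}
Let $\Phi\le\SL_2(\Z)$ be a free subgroup of rank two, let $d\ge1$, and put
$G=\Phi^d\times\langle t\rangle$. Let $\chi$ be the projection to the last
factor, so that $\vcd(\ker\chi)=d$. Put $L=(\Z^2)^{\otimes d}$ and
$M=L\otimes\Z[1/2]$, where $\Phi^d$ acts factorwise and $t$ acts as
multiplication by $2$. Since $L$ is a lattice and
$\Z[1/2]=\Z[t^{\pm1}]/(t-2)$, the $\Z G$-module $M$ has a finite free
resolution $P$.

Lift the action of the free group $\Phi$ on $\Z^2$ to an action on $F_2$.
Using functorial classifying spaces, we obtain a based action of $G$ on
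$Z=(BF_2)^{\wedge d}\wedge B\Z[1/2]$. This space is simply connected, and
its reduced homology is $M$, concentrated in degree $q=d+1$. The Borel
construction $EG\times_GZ$ has fundamental group $G$. The chain complex of
its universal cover is homotopy equivalent to the sum of $C_*(EG)$ and of
$P$, shifted up by $q$. By Wall's finiteness theorem \cite{Wa}, the Borel
construction is homotopy equivalent to a finite complex $X$.

The summand $C_*(EG)$ becomes acyclic over $\Lambda_\chi$, because $t-1$ is
a central unit there. On the other hand, $M$ embeds in the
$\Lambda_\chi$-module $L\otimes\Q_2$, so $\Lambda_\chi\otimes M\ne0$.
Hence $\chi\notin\Sigma^q(X,\Z)$.

Let $\Gamma$ be a virtually polycyclic quotient of $G$. After enlarging it,
we may assume $\Gamma=(\Phi/N)^d\times\langle t\rangle$, where
$N\le[\Phi,\Phi]$ is a nontrivial normal subgroup of $\Phi$. Since $\Q^2$
is a faithful, irreducible $\Phi$-module, $H_0(N,\Q^2)=0$. By the K\"unneth
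formula, $H_i(N^d,M)$ is a torsion group for $i<d$. Put $A=\Z\Gamma$. By
flatness and the argument for \eqref{eq:cover},
\[
H_i(A_\chi\otimes_{\Z G} P)=A_\chi\otimes_{\Z\Gamma}H_i(N^d,M),
\]
which is again a torsion group for $i<d$. The image $y$ of $t$ is central
in $A_\chi$ and acts on this group as $2$. So the group is also a module
over $\Z\ser{y}/(y-2)=\Q_2$, and it must vanish. We conclude that
$\chi\notin\Trop^{q+d-1}(X,\Gamma)$. This proves Theorem
\ref{thm:optimal}\eqref{o1}.
\end{example}

Below the top degree, other Noetherian rings do not repair the failure in
general.

\begin{example}
Let $Q$ be the Stein group $F_{2,3}$, which is finitely presented. By Spahn
and Zaremsky \cite{SZ}, the set $\Sigma^1(Q,\Z)$ contains every rational
point of $S(Q)$, but is not the whole sphere. The Rips construction of
Haglund and Wise \cite[\S10]{HW} gives a finite complex $X$ whose group $G$
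virtually embeds in a right-angled Artin group and maps onto $Q$ with
finitely generated kernel. In particular, $G$ is virtually residually
torsion-free nilpotent. Since the kernel is finitely generated, the Cayley
graph description of the BNS invariant gives
$\Sigma^1(X,\Z)\cap S(Q)=\Sigma^1(Q,\Z)$.

For any $\rho$, Proposition \ref{prop:bound} shows that
$\Trop^1(X,\rho)\cap H^1(Q,\R)$ is a finite union of rational cones
containing no nonzero rational point. So it is contained in $\{0\}$. Any
point of $S(Q)\setminus\Sigma^1(Q,\Z)$ thus proves Theorem
\ref{thm:optimal}\eqref{o2}.
\end{example}

\subsection{Finite rank and linear groups}

\begin{example}
Let $K$ be the integral Heisenberg group or $\SL_3(\Z)$, and let $z\in K$
generate the center of the upper unitriangular group. Put
$G=K\times\langle t\rangle$ and $w=z-1-t\in\Z G$. Let $Y$ be a finite
complex with $\pi_1(Y)=K$, and let $Z$ be the suspension of the real
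projective plane. Let $\iota$ be the inclusion of $Z$ in
$(Y\times S^1)\vee Z$. Based homotopy classes of maps from a suspension
form a group on which $\pi_1$ acts. So we may build $X$ by attaching a
reduced cone on $Z$ along $z\iota-\iota-t\iota$. The relative chain complex
of $(X,Y\times S^1)$ over $\Z G$ is the mapping cone of right
multiplication by $w$ on $\Z G\xrightarrow{2}\Z G$, the latter placed in
degrees $3$ and $2$.

Let $\chi$ be any character with $\chi(t)>0$. Note that $\bar z=0$, and
that the chain complex of $Y\times S^1$ is acyclic over $\Lambda_\chi$.
Hence $H_2(\Lambda_\chi\otimes C)=
\Lambda_\chi/(2\Lambda_\chi+\Lambda_\chi w)$. The element $z-1$ is not a
zero divisor in $\F_2G$. So an equation $uw=1$ modulo $2$ would give
$(\init_\chi u)(z-1)=1$ in $\F_2G$, which the augmentation rules out.
Therefore $\chi\notin\Sigma^2(X,\Z)$.

Now let $\rho\colon G\to A^\times$ be such that some positive power of
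$\rho(z)$ is unipotent. Then $\zeta=\rho(z)-1$ is a root of a monic integer
polynomial $f$, and it commutes with $y=\rho(t)x^{\bar t}$. The image
$\zeta-y$ of $w$ divides $f(y)$. Modulo $2$, the element $f(y)$ is a power
of $y$ times a polynomial in $y$ with constant term $1$. So $w$ is a unit
in $A_\chi/2A_\chi$. It thus acts bijectively on the kernel and the
cokernel of multiplication by $2$ on $A_\chi$, and $A_\chi\otimes C$ is
acyclic. Hence $\chi\notin\Trop^q(X,\rho)$ for every $q$.

In a finite-dimensional representation of the Heisenberg group over a
field, each generalized eigenspace of the central commutator $z$ is
invariant, and $z$ has determinant $1$ on it. So the eigenvalues of $z$ are
roots of unity, and the preceding paragraph applies to every $\rho$ from
Remark \ref{rem:compare}. With Corollary \ref{cor:polycyclic}, this proves
Theorem \ref{thm:optimal}\eqref{o3}. If $K=\SL_3(\Z)$, then $K$ has finite
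image in every virtually polycyclic quotient $\Gamma$ of $G$, by property
(T). The same paragraph then applies to $A=\Z\Gamma$, and proves Theorem
\ref{thm:optimal}\eqref{o4}.
\end{example}

\end{document}
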